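# Longitudinal Superconductivity and Positional Order in the Uniformly Frustrated XY Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive exact inequalities for the uniformly frustrated three dimensional XY model, which address whether a vortex line liquid can superconduct along the magnetic field. They hold at every temperature and allow for all cuttings and closed loops. The longitudinal helicity modulus is bounded in terms of the free energy needed to displace the vortex lines sideways by one lattice constant. Stiffness against finite twists forces the vortex patterns in macroscopically separated planes into registry. The phase correlation length is at most about twice a positional correlation length. Thus ordinary longitudinal superconductivity cannot survive the loss of positional rigidity. We also prove that superconductivity along the field only, as reported by Li and Teitel, does occur for dilute lines. In that limit the lower transition falls to zero temperature, and the upper one is that of the zero field model.

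## I. Introduction

In the high temperature superconductors, thermal fluctuations melt the Abrikosov lattice over much of the phase diagram. A basic question is whether the resulting vortex line liquid can still carry a supercurrent parallel to the field. Li and Teitel [1] simulated the uniformly frustrated XY model at a line density $f=1/25$ and reported that it can. They found the helicity modulus $\Upsilon_\perp$ to vanish at a temperature $T_{c\perp}$, and $\Upsilon_z$ at a much higher $T_{cz}$. They identified the region in between as a liquid of disentangled lines, while noting that it might be a finite size effect.

Feigel'man *et al.* [2] argued from the boson analogy that such a liquid is a true phase. Nelson [3] expected it only in samples thinner than an entanglement length of order $1/f$. Chen and Teitel [4] related longitudinal coherence to the shear modulus at finite wavevector. Larger simulations [5,6] later found that $\Upsilon_z$ vanishes at melting, and this is now the accepted view. Olsson and Teitel [6] found in addition that the phase correlation length in the liquid is about 1.3 times the vortex correlation length.

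All of this work rests on simulations or on approximate descriptions of the lines. We know of no proof that longitudinal stiffness requires positional order in this model. Nor do we know of a proof that $\Upsilon_z>0$ with $\Upsilon_\perp=0$ persists in any infinite volume limit. In this paper we give proofs of both kinds.

Our first tool is the noncommutativity of magnetic translations [7]. Sewell [8] used it to show that off-diagonal long range order excludes a uniform field from a translation invariant state. It also underlies theorems of Lieb-Schultz-Mattis type [9], and partition functions twisted by translations are a familiar device in that subject [10]. Our first three inequalities assume neither an order parameter nor a gap. This matters, because the proposed liquid need have neither. Our second tool is Gaussian domination [11], which remains available along $\hat z$ in spite of the frustration.

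Section II defines the model. Section IIIA bounds $\Upsilon_z$ by a lateral rigidity, section IIIB relates it to positional correlations, and section IIIC treats dilute lines. Section IV discusses the results and their limits.

## II. Description of the Model

We take phases $\theta_i$ on a periodic $L\times L\times L_z$ mesh of $N=L^2L_z$ sites, with

$$
H=J\sum_{\langle ij\rangle}V(\theta_j-\theta_i-A_{ij}). \tag{1}
$$

The $A_{ij}$ are independent of $z$, vanish on bonds along $\hat z$, and sum to $2\pi f$ (mod $2\pi$) around each $xy$ plaquette. We take $0<f\le 1/2$, with an integer number of lines $N_v=fL^2$.

Let $\beta=J/T$. The bond weight $w=e^{-\beta V}$ is either $e^{\beta\cos\alpha}$ or the Villain form $\sum_m e^{-\beta(\alpha-2\pi m)^2/2}$. Both have positive Fourier coefficients, and both satisfy

$$
V''\le 1,\qquad |w(\alpha+i\eta)|\le w(\alpha)\,e^{\beta\eta^2}\quad(|\eta|\le1). \tag{2}
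$$

A total twist $\Theta$ along $\hat\mu$ is imposed by adding $\Theta/L_\mu$ to $A_{ij}$ on each bond in that direction. If $F_\mu(\Theta)=-T\ln Z_\mu(\Theta)$, the helicity moduli at finite and at infinitesimal twist are [12]

$$
\Upsilon_\mu(\Theta)=\frac{2L_\mu^2}{N\Theta^2}\,[F_\mu(\Theta)-F_\mu(0)],\qquad
\Upsilon^0_\mu=\frac{L_\mu^2}{N}F_\mu''(0), \tag{3}
$$

where $0<\Theta\le\pi$. Ref. [1] measured $\Upsilon^0_\mu$. In an ordinary superconductor both have the same positive limit. We write $Z(\Theta)$ for $Z_z(\Theta)$, and set

$$
\sigma^2=\beta L^2/L_z .
$$

By a thermodynamic limit we mean one in which $L_z\to\infty$ and $\sigma\to\infty$.

Let $s$ denote the phases in one plane, and $u(s)$ the product of the weights within that plane. The transfer operator along $\hat z$ has the kernel

$$
\mathcal T(s,s')=u(s)^{1/2}\prod_{r}w(s_r-s'_r)\;u(s')^{1/2}.
$$

It is a positive operator, and it commutes with the rotation $R_\alpha$ of all phases by $\alpha$. Call a function *charge $n$* if $R_\alpha$ multiplies it by $e^{in\alpha}$. Splitting ${\rm Tr}\,\mathcal T^{L_z}$ by charge gives

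$$
Z(\Theta)/Z(0)=\sum_nP_n e^{in\Theta},\qquad P_n=P_{-n}\ge0,\qquad\sum_nP_n=1. \tag{4}
$$

In particular $\Upsilon_z(\Theta)\ge0$.

We call the set of gauge invariant phase differences in a plane its *pattern*. This is the same information as $s$ up to a rotation, and it determines the supercurrents and vortex positions in that plane.

In section IIIA and parts (i) and (ii) of section IIIB, we take $f=p/q$ in lowest terms, with $q$ dividing $L$. This includes the system of Ref. [1]. In the gauge $A_y=2\pi fx$, the magnetic translations

$$
(\tau_xs)(x,y)=s(x+1,y)-2\pi fy,\qquad(\tau_ys)(x,y)=s(x,y+1)
$$

displace the pattern by one lattice constant. They commute with $\mathcal T$, but

$$
\tau_x\tau_y=R_{2\pi f}\,\tau_y\tau_x . \tag{5}
$$

Let $U_x,U_y$ be the unitary operators they induce on functions of $s$. Sections IIIA and IIIB use only the symmetries of $u$. They therefore hold also for anisotropic couplings, with $J$ the coupling along $\hat z$.

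## III. Exact Results

### A. Helicity Modulus and Lateral Rigidity

The helicity modulus tests a system by rotating its phases at the boundary. We can test for solidity in the same way, by joining the top of the sample to the bottom after the displacement $\tau_x$. The cost $F_{sh}$ of this shift is given by

$$
e^{-F_{sh}/T}={\rm Tr}(\mathcal T^{L_z}U_x)/{\rm Tr}\,\mathcal T^{L_z}.
$$

A liquid should not notice the shift, so that $F_{sh}\to0$.

This criterion does not require a gap. A set of harmonic modes, decaying along $\hat z$ at rates $\omega_k=\omega_{-k}$, contributes

$$
\frac{F_{sh}}T=\frac12\sum_{k_\perp\ne0}\ln\left[1+\frac{\sin^2(k_x/2)}{\sinh^2(\omega_kL_z/2)}\right]\le\frac12\sum_{k_\perp\neq0}\frac{k_x^2}{(\omega_kL_z)^2}.
$$

Even for modes as soft as $\omega_k\sim k_\perp^2$, this is $O(L^2\ln L/L_z^2)$. It vanishes in any thermodynamic limit with $L_z\gg L\sqrt{\ln L}$. Long wavelength modes of this kind are therefore compatible with $F_{sh}\to0$.

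*We show that at every temperature,*

$$
e^{-F_{sh}/T}\le\frac1q\sum_{j=0}^{q-1}\frac{Z(2\pi j/q)}{Z(0)}, \tag{6}
$$

*and that, provided $\beta N\ge1$,*

$$
\Upsilon_z^0\le7J\left[\frac{F_{sh}}T+6e^{-q/\sigma}\right]^{1/2}. \tag{7}
$$

By Eq. (5), conjugation by $U_y$ multiplies $\mathcal T^{L_z}U_x$ by $e^{\pm2\pi ifn}$ on functions of charge $n$. Its trace there must vanish unless $q$ divides $n$. When $q$ does divide $n$, positivity of $\mathcal T$ bounds the modulus of the trace by $P_nZ(0)$. Hence

$$
e^{-F_{sh}/T}\le\sum_{q|n}P_n, \tag{8}
$$

which by Eq. (4) is Eq. (6).

Next, Eqs. (3) and (4) give $\Upsilon^0_z=J\sum_n(n/\sigma)^2P_n$. Applying Eq. (2) to the imaginary twist $\Theta=i/\sigma$ gives $\sum_nP_n\cosh(n/\sigma)\le e$. It follows that

$$
\sum_n(n/\sigma)^4P_n\le24(e-1)<49,\qquad\sum_{|n|\ge q}P_n\le6e^{-q/\sigma}.
$$

By Eq. (8), the charges not divisible by $q$ have total weight at most $F_{sh}/T$. So $1-P_0\le F_{sh}/T+6e^{-q/\sigma}$, and the Schwarz inequality gives Eq. (7).

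Any density can be approached through fractions $p/L$ in lowest terms, for which $q/\sigma=\sqrt{L_z/\beta}$. Along such a sequence, $F_{sh}\to0$ implies $\Upsilon_z^0\to0$.

At fixed $q$, Eq. (6) shows that an ordinary longitudinal superconductor has $\liminf F_{sh}\ge T\ln q$. Moreover Eqs. (4) and (8) give

$$
|Z(\Theta+2\pi/q)-Z(\Theta)|\le2(F_{sh}/T)\,Z(0). \tag{9}
$$

A liquid thus offers no resistance to a twist of $2\pi/q$. At $f=1/25$ it could respond to smaller twists only with the periodicity of a condensate of 25 Cooper pairs.

### B. Vortex Line Correlations

The shifted boundary condition acts on the phases as well as on the lines. We now show that longitudinal coherence is also visible in gauge invariant quantities alone, with ordinary periodic boundaries.

#### (i) Registry Between Planes

Choose any three distinct planes, for instance a distance $L_z/3$ apart, and consider the joint distribution of their patterns. Let $D$ be the largest change in the probability of any event, when one of the three patterns is displaced by one lattice constant. If the lines forget their lateral positions between the planes, then $D\to0$.

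*Let $\upsilon$ be the minimum of $\Upsilon_z(\Theta)$ over $f/2\le\Theta\le\pi$. We show that*

$$
D\ge\frac18-\frac{18(1+\sigma)}f\exp\left(-\frac{\upsilon f^2\sigma^2}{8J}\right). \tag{10}
$$

An ordinary longitudinal superconductor therefore has $\liminf D\ge1/8$, however far apart the planes are.

Let the planes carry phases $s_0,s_1,s_2$, with indices taken cyclically. Let $Q_j$ be the power of $\mathcal T$ that connects plane $j$ to plane $j+1$. Define $r_j(\alpha)=Q_j(s_j,R_\alpha s_{j+1})$, and form the convolution

$$
\rho(\Theta)=(r_0*r_1*r_2)(\Theta),
$$

with angles integrated as $d\alpha/2\pi$. This depends only on the three patterns, and it is their weight under a twist $\Theta$. Its integral over the patterns is $Z(\Theta)$, and their distribution with periodic boundaries is $\rho(0)/Z(0)$.

Our test quantity is the mean of $e^{i\Theta}$ with weight $\rho$. By the convolution theorem it factorizes:

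$$
W=\frac{\int e^{i\Theta}\rho\,d\Theta}{\int\rho\,d\Theta}=\prod_{j=0}^2a_j(s_j,s_{j+1}),\qquad
a_j(s,s')=\frac{\int e^{i\alpha}Q_j(s,R_\alpha s')\,d\alpha}{\int Q_j(s,R_\alpha s')\,d\alpha}.
$$

We first show that stiffness makes $W$ close to 1. Spreading the twist evenly over the layers leaves the patterns unchanged. Then $V''\le1$ and the Schwarz inequality give

$$
\sqrt{\rho(\Theta)\rho(-\Theta)}\ge\rho(0)e^{-\sigma^2\Theta^2/2}.
$$

Integrating over $|\Theta|\le\min(1,1/\sigma)$, we obtain

$$
\rho(0)\le6(1+\sigma)\int\rho\,\frac{d\Theta}{2\pi}.
$$

Let $\epsilon$ be the fraction of $\int\rho\,d\Theta$ that comes from $|\Theta|>f/2$. By the last inequality, its average over patterns obeys

$$
\langle\epsilon\rangle\le6(1+\sigma)\max_{f/2\le|\Theta|\le\pi}\frac{Z(\Theta)}{Z(0)}\le6(1+\sigma)e^{-\upsilon f^2\sigma^2/8J}.
$$

Since $|1-W|\le f/2+2\epsilon$, Markov's inequality gives

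$$
\Pi\equiv{\rm Prob}(|1-W|\ge f)\le\frac{24(1+\sigma)}f\,e^{-\upsilon f^2\sigma^2/8J}. \tag{11}
$$

We now show that $W$ cannot stay close to 1 when the planes are displaced. For $g,h\in\{1,\tau_x,\tau_y\}$, let $W(g,h)$ be the value of $W$ on $(gs_0,s_1,h^{-1}s_2)$. Each $a_j$ is unchanged when both of its arguments are translated together, so

$$
W(g,h)=a_0(gs_0,s_1)\;a_1(s_1,h^{-1}s_2)\;a_2(s_2,hgs_0).
$$

Also $a_2(s,R_\alpha s')=e^{-i\alpha}a_2(s,s')$. Comparing factors and using Eq. (5), we find that every configuration satisfies

$$
W(\tau_y,\tau_x)\,W(\tau_x,1)\,W(1,\tau_y)=e^{-2\pi if}\,W(\tau_x,\tau_y)\,W(\tau_y,1)\,W(1,\tau_x). \tag{12}
$$

If $|1-W|<f$, then $W\neq0$ and $|\arg W|<\arcsin f\le\pi f/3$. Six such phases cannot make up the angle $2\pi f$. Hence at least one of the six factors in Eq. (12) always has $|1-W|\ge f$.

Four of the factors involve one displacement, and two involve two displacements. Adding the six probabilities gives $1\le6\Pi+8D$. Together with Eq. (11), this is Eq. (10).

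#### (ii) Correlation Lengths

Now let $L_z\to\infty$ at fixed $L$. The leading eigenfunction of $\mathcal T$ is unique and positive, and so is invariant under all the symmetries. Successive planes form a reversible Markov chain, whose transition operator is $\mathcal T$ conjugated by this eigenfunction and divided by its eigenvalue.

Write the largest eigenvalue of this operator at charge $n$ as $e^{-1/\xi_n}$. Then $\xi_1$ is the phase correlation length, and $P_n$ decays with thickness as $e^{-L_z/\xi_n}$. Write its largest eigenvalue on functions of the pattern with lateral wavevector $G$ as $e^{-1/\xi(G)}$. Thus $\xi(G)$ is the longest positional correlation length at $G$.

*Let $d=q/\gcd(n,q)$, and exclude any $r<d$ wavevectors, among them $G=0$. We show that some remaining $G$, with components that are multiples of $2\pi/d$, has*

$$
\xi_n\le\frac{2d}{d-r}\,[\xi(G)+1]. \tag{13}
$$

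In the leading eigenspace of charge $n$, the operators $U_y$ and $U_x^d$ commute. Take a common normalized eigenfunction $\phi_0$, and form the vector $\phi$ with components $d^{-1/2}U_x^j\phi_0$, $0\le j<d$. Up to phases, $U_x$ and $U_y$ act on $\phi$ as the $d\times d$ shift and clock matrices. If $\phi$ and $\phi'$ are its values in adjacent planes, then

$$
\langle|\phi|^2\rangle=1,\qquad\langle\phi^\dagger\phi'\rangle=e^{-1/\xi_n}.
$$

The $d^2$ products $M_G$ of powers of the shift and clock matrices are unitary, and they form an orthogonal basis of matrices. Define

$$
O_G=\frac{\phi^\dagger M_G\,\phi}{\sqrt d\,|\phi|},
$$

with $O_G=0$ where $\phi=0$. These depend only on the pattern. They carry the $d^2$ distinct wavevectors $G$ described above, and they obey $|O_G|^2\le|\phi|^2/d$.

Completeness of the basis gives $\sum_G|O_G|^2=|\phi|^2$. With the Schwarz inequality it also gives

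$$
\sum_G\langle O_G^*O_G'\rangle=\left\langle\frac{|\phi^\dagger\phi'|^2}{|\phi||\phi'|}\right\rangle\ge\frac{|\langle\phi^\dagger\phi'\rangle|^2}{\langle|\phi||\phi'|\rangle}\ge e^{-2/\xi_n}.
$$

The excluded wavevectors have total weight $x=\sum\langle|O_G|^2\rangle\le r/d$. If $\xi$ is the largest $\xi(G)$ among the others, the left side is at most $x+(1-x)e^{-1/\xi}$. Therefore

$$
(1-r/d)(1-e^{-1/\xi})\le1-e^{-2/\xi_n}\le2/\xi_n .
$$

Since $1-e^{-1/\xi}\ge1/(\xi+1)$, Eq. (13) follows.

The bound is uniform in $L$, so the phase correlation length cannot diverge unless a positional one does. For $f=1/25$ we may exclude the nine shortest wavevectors. Then $\xi_1\le(25/8)[\xi(G)+1]$ for some $|G|\ge0.4\,(2\pi/a_v)$, where $a_v=f^{-1/2}$ is the line spacing. The slow correlations thus occur on the scale of the line spacing.

For $f=1/20$ and $r=1$, the coefficient in Eq. (13) is 2.1. This may be compared with the ratio 1.3 that Ref. [6] found using the vorticity as the observable.

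#### (iii) Long Range Order

If there is true phase order along $\hat z$, an adaptation of Sewell's argument [8] shows that translation symmetry is broken. Take any noninteger $f$, and an infinite volume state invariant under $\tau_x$, $\tau_y$ and translations along $\hat z$. Let $\psi(r)$ be the average of $e^{i\theta(r,z)}$ along the column $r$. Then $\langle|\psi|^2\rangle$ is the long distance average of the phase correlation along the column.

Suppose that the $z$ average of every local gauge invariant observable is almost surely independent of lateral position. The product $\psi(r)\psi^*(r')$ is a mean square limit of local gauge invariant observables, and it equals its own $z$ average. It is therefore invariant under $\tau_x$ and $\tau_y$. Each of these translations then multiplies $\psi$ by an overall phase, and Eq. (5) gives $\psi=e^{2\pi if}\psi$. Hence $\psi=0$.

### C. Dilute Vortex Lines

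We now show that $\Upsilon_z>0$ with $\Upsilon_\perp=0$ does occur. We use the cosine interaction, with $L$ and $L_z$ even and any $N_v\ge1$. Consider any sequence of systems with

$$
L_z\to\infty,\qquad fL_z\ln(2/f)\to0. \tag{14}
$$

Apart from the logarithm, this is Nelson's condition [3] that the sample be thinner than the entanglement length. There is no upper limit on $L$.

Let $m(T)$ be the spontaneous magnetization of the zero field model. We take $T$ to be a temperature at which the zero field free energy is differentiable, which omits at most countably many. At such $T$, the extremal translation invariant zero field Gibbs states are rotations of a single state [13].

*We show that for each fixed $0<\Theta\le\pi$,*

$$
\liminf\Upsilon_z(\Theta)\ge J\,m(T)^2, \tag{15}
$$

*and that in every finite system,*

$$
\Upsilon_z(\Theta)\le\Upsilon_z(\Theta)\big|_{A=0},\qquad
|\Upsilon_{x,y}(\Theta)|\le\frac{\pi^2J}{M^2\Theta^2},\qquad M=\frac L{\gcd(N_v,L)}. \tag{16}
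$$

At fixed aspect ratio, Eq. (14) means $N_v=o(L/\ln L)$. Then $M\ge L/N_v\to\infty$ automatically, and the number of lines may still diverge.

#### (i) Upper Transition $T_{cz}$

The field changes the free energy per site by up to order $f\ln(1/f)$. This can far exceed the twist energy $J/L_z^2$, so a simple comparison of free energies will not do. Instead we show that the field cannot remove the spin weight from a small set of modes, and that a twist makes these modes costly.

Let $S_k$ be the Fourier transform of $S_i=e^{i\theta_i}$, normalized so that $\sum_k|S_k|^2=N$. Let $K^2=\sum_\mu(2-2\cos k_\mu)$. Fix small $\varepsilon,b>0$ and put $\kappa^2=b/L_z$. Define the event

$$
\mathcal B=\Big\{\sum_{K<\kappa}|S_k|^2<(m^2-3\varepsilon)N\Big\}.
$$

Since $L^2\ge1/f\gg L_z$, both $\kappa L$ and $\kappa L_z$ diverge. For $t\ge\kappa$, the number of modes with $K\le t$ is then at most $\prod_\mu(1+L_\mu t/2)\le Nt^3$.

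*The event $\mathcal B$ in zero field.* Gaussian domination [11] states that, for any complex field $h$ on the bonds,

$$
\langle e^{\beta{\rm Re}(h,\nabla S)}\rangle_{A=0}\le e^{\beta\|h\|^2/2}.
$$

Averaging over Gaussian $h$ gives, for any $0\le t_k<1$,

$$
\Big\langle\exp\Big[\frac\beta2\sum_kt_kK^2|S_k|^2\Big]\Big\rangle_{A=0}\le\prod_k(1-t_k)^{-1}. \tag{17}
$$

Put $K_0=\beta\varepsilon/64$. Take $t_k=\kappa^2/2K^2$ in the shell $\kappa\le K<K_0$, and $t_k=0$ elsewhere. Dividing the shell into octaves gives $\sum K^{-2}\le8K_0N$, so the right side of Eq. (17) is at most $e^{8K_0\kappa^2N}$. The probability that the shell holds a weight above $\varepsilon N$ is thus at most $e^{-\beta\varepsilon\kappa^2N/8}$.

To control the larger $K$, let $X$ be the spatial average of the squared magnetization of a cube of side $\ell$. Then $NX=\sum_kg_k|S_k|^2$ with $0\le g_k\le1$. Fix $\ell$ so large that $g_k\le\varepsilon$ for $K\ge K_0$.

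Every translation invariant Gibbs state has $\langle X\rangle\ge m^2$. By the variational principle [14], $N^{-1}\ln\langle e^{-tNX}\rangle_{A=0}$ converges, and the right derivative of the limit at $t=0$ is minus the least such $\langle X\rangle$. Hence $X<m^2-\varepsilon$ has probability at most $e^{-cN}$ for some $c>0$.

Outside these two events, the modes with $K<\kappa$ hold a weight of at least $(m^2-3\varepsilon)N$. For large systems, therefore,

$$
{\rm Prob}_{A=0}(\mathcal B)\le2e^{-\beta\varepsilon\kappa^2N/8}. \tag{18}
$$

*The event $\mathcal B$ in a field.* We first choose a gauge in which

$$
\|A\|^2\equiv\sum_{\langle ij\rangle}A_{ij}^2\le CNf\ln(2/f), \tag{19}
$$

where $C$ denotes a numerical constant. Cut the plane into $\lceil\sqrt{N_v}\,\rceil$ strips, and cut these into $N_v$ rectangles of area $1/f$, shared among the strips as evenly as possible. All sides then lie between $a_v/4$ and $4a_v$.

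In each rectangle, carry the flux of every plaquette to one chosen plaquette, along a nearly straight path of the dual mesh. Plaquettes shared by several rectangles are divided in proportion to area. A bond at distance $R$ from the chosen plaquette is crossed by at most $Ca_v^2/(1+R)$ paths, so it carries at most $C/(1+R)$. The sum of squares is at most $C\ln(2/f)$ for each rectangle, and the flows from different rectangles have bounded overlap.

This defines a vector potential with the correct flux modulo $2\pi$. It is gauge equivalent to $A$ after adding a constant with components at most $\pi/L$. Since $1/L^2\le f$, Eq. (19) follows.

Let $Z[A]$ be the partition function for a general vector potential. Positivity of the Fourier coefficients of $w$ gives $Z[A]\le Z[0]$, and Jensen's inequality gives $Z[A]\ge Z[0]e^{-\beta\|A\|^2/2}$.

Let $\tilde A$ be $A$ with the twist included. On each bond $1\le|2e^{-i\tilde A}-1|\le1+\tilde A^2$, so there is an angle $A'$ for which

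$$
2\cos(\varphi-\tilde A)-\cos\varphi\le\cos(\varphi-A')+\tilde A^2 .
$$

By the Schwarz inequality, the part of $Z(\Theta)$ that comes from $\mathcal B$ obeys

$$
\frac{Z(\Theta;\mathcal B)}{Z(0)}\le\frac{\big(Z[0]\,{\rm Prob}_{A=0}(\mathcal B)\;Z[A']\,e^{\beta\|\tilde A\|^2}\big)^{1/2}}{Z[A]}\le{\rm Prob}_{A=0}(\mathcal B)^{1/2}e^{\beta\|\tilde A\|^2}.
$$

By Eqs. (14) and (19), $\|\tilde A\|^2=o(\kappa^2N)$. Since $\kappa^2N=bL^2$, Eq. (18) gives, for some $c'>0$,

$$
Z(\Theta;\mathcal B)/Z(0)\le e^{-c'L^2}. \tag{20}
$$

*The cost of a twist outside $\mathcal B$.* Put $\delta=\Theta/L_z$ and $\Delta S=S(r,z+1)-e^{i\delta}S(r,z)$. Up to a constant, a bond along $\hat z$ has weight $e^{-\beta|\Delta S|^2/2}$. Replace this weight by $e^{-\beta|\Delta S-h|^2/2}$, with $h$ arbitrary.

Write each such Gaussian as a Fourier integral over a complex variable $\zeta_r$, with a rotation invariant Gaussian measure. Define an operator $B$, from functions of $s$ to functions of $\zeta$, by the kernel $u(s)^{1/2}e^{i{\rm Re}(\zeta,S)}$. The transfer operator for step $z$ is then $B^\dagger Y_zB$. Here $Y_z$ is unitary, being a rotation of $\zeta$ combined with multiplication by a phase, and $Y_z=1$ when $h=\delta=0$.

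Hölder's inequality for traces gives $|{\rm Tr}\prod_zB^\dagger Y_zB|\le{\rm Tr}(B^\dagger B)^{L_z}$. That is,

$$
\frac{Z(\Theta)}{Z(0)}\,\langle e^{\beta{\rm Re}(h,\Delta S)}\rangle_\Theta\le e^{\beta\|h\|^2/2}.
$$

The frustration enters only through $u$, and does not affect this bound. Averaging over $h$ as before gives

$$
\frac{Z(\Theta)}{Z(0)}\Big\langle\exp\Big[\frac\beta2\sum_kt_k\Delta_k^2|S_k|^2\Big]\Big\rangle_\Theta\le\prod_k(1-t_k)^{-1},\qquad\Delta_k^2=4\sin^2\frac{k_z-\delta}2. \tag{21}
$$

The twist has removed the zero mode, since $\Delta_k^2\ge\Delta_0^2=4\sin^2(\delta/2)$. Fix $0<t<1$. Take $t_k=t\Delta_0^2/\Delta_k^2$ for $K<\kappa$, and $t_k=0$ otherwise. At most $L^2\kappa^2$ values of $k_\perp$ occur, and for each of them

$$
\sum_{k_z}\frac{\Delta_0^2}{\Delta_k^2}=\frac{L_z^2\sin^2(\delta/2)}{\sin^2(\Theta/2)}\le\frac{\pi^2}4<3 .
$$

Restricting the average in Eq. (21) to the complement of $\mathcal B$, we obtain

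$$
\frac{Z(\Theta;\mathcal B^c)}{Z(0)}\le\exp\left[-\frac{t\beta}2\Delta_0^2(m^2-3\varepsilon)N+\frac{3b}{1-t}\frac{L^2}{L_z}\right]. \tag{22}
$$

Now $\Delta_0^2N\sim\Theta^2L^2/L_z$, so the bound (20) is negligible beside the bound (22). Hence

$$
\liminf\Upsilon_z(\Theta)\ge tJ(m^2-3\varepsilon)-\frac{6Tb}{(1-t)\Theta^2}.
$$

Letting $b\to0$, and then $\varepsilon\to0$ and $t\to1$, proves Eq. (15).

*The upper bound.* We use Ginibre's duplicate variables [15] to obtain the cosine analog of an inequality known for Gaussian sums [16]. For two vector potentials $A$ and $E$, substitute $\theta=a+a'$ and $\theta'=a-a'$ in the product $Z[A]Z[E]$. The result is $\Gamma(\frac{A+E}2,\frac{A-E}2)$, where

$$
\Gamma(v,v')=\int da\,da'\,\exp\Big[2\beta\sum_{\langle ij\rangle}\cos(\nabla a-v)\cos(\nabla a'-v')\Big].
$$

Expanding the exponential shows that $\Gamma$ is a positive semidefinite kernel. Also $\Gamma(v,v)=Z[2v]Z[0]$. The Schwarz inequality then gives

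$$
Z[A]^2Z[E]^2\le Z[0]^2\,Z[A+E]\,Z[A-E].
$$

Let $E$ be the twist along $\hat z$. Reflection in $z$ gives $Z[A+E]=Z[A-E]$. Thus $Z[A+E]/Z[A]\ge Z[E]/Z[0]$, which is the first part of Eq. (16).

In the limit (14), then, $\Upsilon_z(\Theta)$ stays positive where the zero field model is magnetized. It vanishes where the zero field helicity modulus does.

#### (ii) Lower Transition $T_{c\perp}$

Translating $A$ by one step along $\hat y$ changes its circulation around the $x$ direction by $2\pi N_v/L$, and otherwise changes it only by a gauge transformation [17]. Hence $F_x(\Theta)$ has period $2\pi/M$.

By Eq. (2), $F_x''\le JL_z$. Every twist lies within $\pi/M$ of a minimum, so $F_x$ varies by at most $JL_z\pi^2/2M^2$. The same holds for $F_y$, and this is the second part of Eq. (16).

The modulus at infinitesimal twist vanishes as well if $M^2/L_z\to\infty$. Write $Z_x(\Theta)=\sum_jc_je^{ijM\Theta}$. Shifting $\Theta$ by $\pm iM/2\beta L_z$ and using Eq. (2) gives

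$$
|c_j|\le c_0\,y^{|j|},\qquad y=e^{-M^2/4\beta L_z}.
$$

Thus $\Upsilon^0_x=O(Jy\ln(1/y))\to0$.

## IV. Conclusions and Discussion

The intermediate phase of Ref. [1] combined two claims, and our results separate them.

The first claim was that the model can superconduct along the field while being normal across it. Eqs. (15) and (16) prove this for dilute lines, in systems that grow in all three directions. The regime extends from any positive temperature up to the zero field transition, apart from at most countably many temperatures. This agrees with the suggestion of Ref. [1] that the upper transition resembles that of the ordinary XY model. The simulated system had $fL_z\approx1$, at the edge of this regime.

The second claim was that the state is a liquid. At fixed density we have shown that longitudinal superconductivity is incompatible with four tests of fluidity:

- Stiffness makes a lateral shift of the boundary cost free energy, by Eqs. (6) and (7).
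- Stiffness at finite twist holds distant planes in registry, by Eq. (10).
- A diverging phase correlation length forces a diverging positional one, by Eq. (13).
- Long range phase order along the field breaks lateral translation symmetry.

In these senses $T_{cz}$ cannot lie above melting, a conclusion that previously rested on simulations [5,6]. The opposite ordering, in which coherence is lost inside the solid [18], is not excluded.

Several limits of these results should be kept in mind. We have not shown that $\Upsilon_z>0$ by itself produces Bragg peaks. Eqs. (6), (7), (10) and (13) would permit a critical state with soft modes at wavevectors of order $1/a_v$, similar to the Bose liquid of Ref. [19]. At a fixed fraction $p/q$, Eq. (9) also leaves room for a condensate of $q$ pairs. Paired condensates are known in specially built frustrated arrays [20], so we do not expect symmetry alone to exclude them.

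Finally, Eq. (15) concerns a finite twist and requires $f\to0$, and our bounds on $\Upsilon_\perp$ say nothing about commensurate systems with $M=1$. A proof that a floating vortex solid exists at fixed $f$ remains open.

## References

1. Y.-H. Li and S. Teitel, Phys. Rev. B **47**, 359 (1993); cond-mat/9207008.
2. M. V. Feigel'man, V. B. Geshkenbein, L. B. Ioffe and A. I. Larkin, Phys. Rev. B **48**, 16641 (1993).
3. D. R. Nelson, Phys. Rev. Lett. **60**, 1973 (1988); D. R. Nelson and H. S. Seung, Phys. Rev. B **39**, 9153 (1989).
4. T. Chen and S. Teitel, Phys. Rev. Lett. **72**, 2085 (1994).
5. X. Hu, S. Miyashita and M. Tachiki, Phys. Rev. Lett. **79**, 3498 (1997); A. K. Nguyen and A. Sudbø, Phys. Rev. B **58**, 2802 (1998).
6. P. Olsson and S. Teitel, Phys. Rev. Lett. **82**, 2183 (1999); cond-mat/9810169.
7. J. Zak, Phys. Rev. **134**, A1602 (1964).
8. G. L. Sewell, J. Stat. Phys. **61**, 415 (1990).
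9. Y.-M. Lu, Y. Ran and M. Oshikawa, Ann. Phys. **413**, 168060 (2020).
10. Y. Yao and M. Oshikawa, arXiv:1906.11662; M. Cheng and N. Seiberg, arXiv:2211.12543.
11. J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).
12. M. E. Fisher, M. N. Barber and D. Jasnow, Phys. Rev. A **8**, 1111 (1973).
13. A. Messager, S. Miracle-Solé and C.-E. Pfister, Commun. Math. Phys. **58**, 19 (1978); J. Fröhlich and C.-E. Pfister, Commun. Math. Phys. **89**, 303 (1983).
14. R. B. Israel, *Convexity in the Theory of Lattice Gases* (Princeton, 1979); H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chs. 15 and 16.
15. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
16. O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).
17. The link between twists and translations was used by S. Teitel and C. Jayaprakash, Phys. Rev. Lett. **51**, 1999 (1983). For the torus see N. H. Lindner, A. Auerbach and D. P. Arovas, arXiv:1005.4929.
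18. E. Frey, D. R. Nelson and D. S. Fisher, Phys. Rev. B **49**, 9723 (1994).
19. A. Paramekanti, L. Balents and M. P. A. Fisher, Phys. Rev. B **66**, 054526 (2002).
20. B. Douçot and J. Vidal, Phys. Rev. Lett. **88**, 227005 (2002).
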